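# The exact order of binomial and negative binomial approximation to Markov binomial distributions

Claude

*Autonomous unpublished manuscript*

Let $S$ be the number of visits to state 1 in $n$ steps of a stationary Markov chain on $\{0,1\}$. Xia and Zhang [*Bernoulli* **15** (2009) 1335–1350] bounded the total variation distance between $\mathcal LS$ and the binomial or negative binomial law fitted to its first two moments. We determine this distance up to absolute constants, for every $n$ and all transition probabilities in $(0,1)$. We do the same for the distance from $\mathcal LS$ to the whole family of binomial, Poisson and negative binomial laws. We also give explicit upper bounds which improve those of Xia and Zhang throughout the parameter range, and we find the asymptotically exact constants.

## 1. Introduction and the main results

Consider a stationary Markov chain $\{X_i\}$ on $\{0,1\}$ with transition matrix

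$$P=\begin{pmatrix}1-\alpha&\alpha\\1-\beta&\beta\end{pmatrix},\qquad \alpha,\beta\in(0,1).$$

The law $\mathcal LS$ of $S=X_1+\dots+X_n$ is called a Markov binomial distribution. We study its approximation in the distance $d_{\rm TV}(Q_1,Q_2)=\sup_A|Q_1(A)-Q_2(A)|$.

For fixed $\alpha$ and $\beta$, translated Poisson approximation has an error of order $n^{-1/2}$ (Barbour and Lindvall (2006)). Čekanavičius and Roos (2007, 2009) studied binomial and Poisson type approximations and, under restrictions on the transition probabilities, found asymptotically sharp constants. Čekanavičius and Vellaisamy (2010) proved upper and lower bounds for compound Poisson and signed compound Poisson approximations, with lower bounds for $\beta\le1/2$, $\alpha\le1/30$ and $n\alpha\ge1$. The work closest to ours is Xia and Zhang (2009), who obtained explicit upper bounds for binomial and negative binomial approximation without such restrictions.

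These results identify the power of $n$, but leave open how the error depends jointly on $n$, $\alpha$ and $\beta$. For independent indicators, Barbour and Hall (1984) and Ehm (1991) answered the corresponding question for Poisson and one-parameter binomial approximation. Our purpose is to answer it for $\mathcal LS$. We use Stein's method. The main observation is that the error in the Stein identity for $S$ is an average of second differences against a measure of constant sign, which can be written down exactly. For the general role of such sign conditions in Stein's method, see Daly, Lefèvre and Utev (2012).

Write $\bar x=1-x$, and set

$$\lambda=\beta-\alpha,\quad s=1-\lambda,\quad p=\alpha/s,\quad \gamma=p\bar ps,\quad \rho=|\beta-\alpha|(\alpha\vee\beta),$$

$$\mu=\mathbb ES=np,\quad \sigma^2=\operatorname{Var}S,\quad \nu=\sigma^2/\mu,\quad \kappa=\mathbb E(S-\mu)^3-\sigma^2(2\nu-1).$$

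The analogue of $\kappa$ vanishes for binomial, Poisson and negative binomial laws, so $\kappa$ measures the mismatch in the third moment. Let $e_n=(1-\lambda^n)/(ns)$. For $i\le j\le k$, the covariance of $X_i,X_j$ is $p\bar p\lambda^{j-i}$, and the third joint central moment of $X_i,X_j,X_k$ is $p\bar p(1-2p)\lambda^{k-i}$. Summation gives

$$\begin{aligned}\sigma^2&=np\bar p\,(1+\lambda-2\lambda e_n)/s,\\ \kappa&=-\frac{2np\bar p\lambda}{s^2}\Big\{2p+\lambda-2(p+\lambda+p\lambda)e_n+4\bar p\lambda e_n^2-3(1-2p)\lambda^n\Big\}.\end{aligned}\tag{1.1}$$

We also need a correlation length $\ell$ and a scale $L$:

$$\ell=\begin{cases}1+\lambda+\dots+\lambda^{n-1},&\lambda>0,\\1,&\lambda\le0,\end{cases}\qquad L=\sigma\vee\ell.$$

Let $\mathcal K$ consist of the binomial laws $\mathrm{Bi}(m,\theta)$ with $m\ge1$ and $0\le\theta\le1$, the Poisson laws, and the negative binomial laws

$$\mathrm{NB}(r,q)\{k\}=\frac{\Gamma(r+k)}{\Gamma(r)k!}q^r(1-q)^k,\qquad r>0,\quad 0<q<1.$$

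The *fitted law* $Q_*\in\mathcal K$ and a rounding term $\varepsilon$ are defined as follows.

* If $\sigma^2\ge\mu$, then $Q_*=\mathrm{NB}(r,q)$ with $r=\mu^2/(\sigma^2-\mu)$ and $q=\mu/\sigma^2$. When $\sigma^2=\mu$, this means the Poisson law with mean $\mu$. We put $\varepsilon=0$.
* If $\sigma^2<\mu$, put $\tilde\theta=1-\nu$, $\tilde m=\mu/\tilde\theta$ and $\varepsilon=\tilde\theta^2\operatorname{dist}(\tilde m,\mathbb Z)$. Then $Q_*=\mathrm{Bi}(m,\theta)$ with $\theta=\mu/m$, where $m$ is either of $\lfloor\tilde m\rfloor$ and $\lceil\tilde m\rceil$, subject to $m\ge\mu$. The ceiling is always admissible.

Let $v$ be the variance of $Q_*$ and let $\delta=|\sigma^2-v|$. Thus $\delta=0$ in the first case, and $\delta=\theta\tilde\theta|m-\tilde m|$ in the second. The letters $c,C$ denote positive absolute constants, and $a\asymp b$ means $cb\le a\le Cb$.

**Theorem 1.1.**

1. *If $\sigma^2\ge\mu$, then*
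$$d_{\rm TV}(\mathcal LS,Q_*)\le63\,\rho\,\min(1,\ell/\sigma).\tag{1.2}$$
2. *If $\sigma^2<\mu$, then*
$$d_{\rm TV}(\mathcal LS,Q_*)\le\min(2,1/v)\,\{21\,\rho\,\sigma(\sigma\wedge\ell)+\delta\}.\tag{1.3}$$

The next theorem is our main result.

**Theorem 1.2.** *For all $n\ge1$ and $\alpha,\beta\in(0,1)$,*

$$\inf_{Q\in\mathcal K}d_{\rm TV}(\mathcal LS,Q)\asymp\frac{|\kappa|}{L^3}+\frac{\varepsilon}{L^2},\tag{1.4}$$

*and*

$$d_{\rm TV}(\mathcal LS,Q_*)\asymp\begin{cases}|\kappa|/L^3+\delta/L^2,&\ell\le\sigma\vee2,\\ 1-Q_*\{0\},&\ell>\sigma\vee2,\ \sigma^2\ge\mu,\\ 1\wedge v,&\ell>\sigma\vee2,\ \sigma^2<\mu.\end{cases}\tag{1.5}$$

**Theorem 1.3.** *Let $n$ and $\alpha\ne\beta$ vary in any way such that $\sigma/\ell\to\infty$. Let $Q\in\mathcal K$ have mean $\mu'$ and variance $v'$, and put*

$$y_1=(\mu-\mu')/\sigma,\qquad y_2=1-v'/\sigma^2,\qquad y_3=\kappa/\sigma^3.$$

*If $y_1,y_2\to0$, then, with $Z$ standard normal,*

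$$d_{\rm TV}(\mathcal LS,Q)\sim\frac12\,\mathbb E\Big|y_1Z+\frac{y_2}2(Z^2-1)+\frac{y_3}6(Z^3-3Z)\Big|.\tag{1.6}$$

*Moreover,*

$$d_{\rm TV}(\mathcal LS,Q_*)\sim\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,\frac{|\kappa|}{\sigma^3},\qquad \inf_{Q\in\mathcal K}d_{\rm TV}(\mathcal LS,Q)\sim\frac{\log2}{3\sqrt{2\pi}}\,\frac{|\kappa|}{\sigma^3},\tag{1.7}$$

*provided that $\delta=o(|\kappa|/\sigma)$ for the first relation and $\varepsilon=o(|\kappa|/\sigma)$ for the second.*

***Remark 1.1.*** Put $x=\alpha\vee\beta$. Leaving aside the rounding term, the two bounds in Theorem 1.1 of Xia and Zhang (2009) are at least

$$\frac{2\sqrt{10}\,|\lambda|(5+43x)}{(1-x)^2\sqrt{n\gamma}}\qquad\text{and}\qquad\frac{2\sqrt{10}\,|\lambda|\bar p\,(5+23x)}{(1-\theta)(1-x)^2\sqrt{n\gamma}}.$$

By (2.1) below, $\ell/\sigma\le(n\gamma)^{-1/2}$ when $\lambda>0$, and $\sigma\ell\sqrt{n\gamma}\le\sqrt2\,np\bar p/(1-x)$ in all cases. Hence the corresponding terms of (1.2) and (1.3) are at most $2x(1-x)$ times theirs. For their choice $m=\lfloor\tilde m\rfloor$, our rounding term is also no larger than theirs.

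***Remark 1.2.*** If $\beta>\alpha$ and $n\ge2$, Lemma 2.3 and (2.1) give

$$|\kappa|/L^3\asymp\beta(\beta-\alpha)\min(N,N^{-1/2}),\qquad N=p\bar p(1+ns).$$

In particular, the approximation is accurate whenever $n\gamma$, which is essentially the expected number of jumps from 0 to 1, is large. This holds however close $\alpha$ is to 0 and $\beta$ is to 1.

***Remark 1.3.*** When $\ell\le\sigma\vee2$ and $\tilde m$ can be rounded to the nearest integer (or no rounding is needed), fitting two moments is optimal up to a constant. It can fail to be so outside this range. For example, let $\ell$ be large and let $p\to0$. Then the fitted law has error of order $(\mu/\ell)\log\ell$, whereas the best error has order $\mu/\ell$.

***Remark 1.4.*** For fixed $\alpha\neq\beta$, both conditions for (1.7) hold, $2p+\lambda=\beta+p(1+\lambda)>0$, and

$$\frac{|\kappa|}{\sigma^3}\sim\frac{2|\lambda|(2p+\lambda)}{\sqrt{np\bar p(1-\lambda)(1+\lambda)^3}}.$$

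The two constants in (1.7) are approximately $0.126$ and $0.092$. We have not optimized the constants in Theorem 1.1.

## 2. Preliminary results on the Markov binomial distribution

If $n=1$ or $\lambda=0$, then $\mathcal LS=Q_*$ and $\kappa=\varepsilon=\delta=0$. We therefore assume $n\ge2$ and $\lambda\ne0$.

For $\lambda>0$, each row sum of $(\lambda^{|i-j|})_{i,j\le n}$ lies between $\ell$ and $2\ell-1$, and $\lambda^n\le(1+ns)^{-1}$. Together with (1.1), this gives

$$\begin{gathered}\sigma^2\le np\bar p(2\ell-1),\qquad \nu\le2\ell-1\qquad\text{for all }\lambda,\\ \sigma^2\ge np\bar p\ell,\qquad 1\vee ns\le n/\ell\le1+ns\qquad\text{for }\lambda>0.\end{gathered}\tag{2.1}$$

For $\lambda>0$ we also have $\alpha\le p$ and $p\vee\lambda\le\beta\le p+\lambda$. Let $S^{\rm s}$ have the size-biased law $\mathbb P(S^{\rm s}=j)=j\mathbb P(S=j)/\mu$. Then

$$\mathbb E|S^{\rm s}-\mu|\le\sigma+\nu\le3L,\qquad d_{\rm TV}(\mathcal LS^{\rm s},\mathcal LS)\le\frac{\sigma}{2\mu}\le\frac\ell\sigma.\tag{2.2}$$

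For a polynomial $F(z)$, let $F[j]$ be the coefficient of $z^j$ and let $\|F\|=\sum_j|F[j]|$. We write $u=z-1$.

We use some known facts about an integer translate $T$ of a sum of independent indicators. Its law is log-concave. It has a mode within distance 1 of its mean (Darroch (1964)), so $\mathbb P(T=j)\le1/|j-\mathbb ET|$. Also,

$$\max_j\mathbb P(T=j)\le\frac1{2\sqrt{\operatorname{Var}T}},\qquad|\mathbb Ee^{\mathrm ixT}|\le e^{-(1-\cos x)\operatorname{Var}T}.\tag{2.3}$$

The second inequality is elementary. Baillon, Cominetti and Vaisman (2016) prove the first with the sharp constant $0.4688\ldots$ in place of $1/2$. Finally, $\|uF\|=2\max_jF[j]$ whenever the coefficients of $F$ are nonnegative and unimodal.

Put $\Delta g(j)=g(j+1)-g(j)$ and

$$\mathcal Ag(j)=(\mu-j)g(j+1)+\nu j\Delta g(j).$$

Let $G(z)=\mathbb Ez^S$. For $g(j)=z^j$ we have $\mathbb E\mathcal Ag(S)=z\{\mu G-(z-\nu u)G'\}$. The polynomial in braces vanishes at $z=1$, as does its derivative. We may therefore define $H=\sum_jh_jz^j$ by

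$$\mu G-(z-\nu u)G'=u^2H.$$

Comparing coefficients, we get, for every $g$,

$$\mathbb E\mathcal Ag(S)=\sum_jh_j\Delta^2g(j+1)=\sum_j(uH)[j]\,\Delta g(j+1).\tag{2.4}$$

The choice $g(j)=(j-1-\mu)^2$ shows that $H(1)=-\kappa/2$.

To compute $H$, let $S_k=X_1+\dots+X_k$ and $\Phi_a=\sum_{k\ge0}\mathbb E(z^{S_k}\mid X_0=a)w^k$. Conditioning on the first step gives

$$\Phi_1=\frac{1-\lambda w}D,\qquad\Phi_0=\frac{1-\lambda zw}D,\tag{2.5}$$

where

$$D=(1-\bar\alpha w)(1-\beta zw)-\alpha\bar\beta zw^2=1-(\bar\alpha+\beta z)w+\lambda zw^2.$$

The first lemma uses a classical interlacing argument. It reduces the case $\lambda<0$ to independent summands, for which upper bounds in two-parameter binomial approximation are known (Barbour, Holst and Janson (1992), Section 9.2; Soon (1996)).

**Lemma 2.1.** *If $\lambda<0$, then $G=\prod_{i=1}^n(1+p_iu)$ for distinct $p_i\in(0,1)$, and*

$$H=-\frac1\mu\sum_{i<j}p_ip_j(p_i-p_j)^2\prod_{k\ne i,j}(1+p_ku).\tag{2.6}$$

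**Proof.** By (2.5), the polynomials $G_k=\mathbb Ez^{S_k}$ satisfy $G_k=(\bar\alpha+\beta z)G_{k-1}+|\lambda|zG_{k-2}$. Each $G_k$ has degree $k$ and positive coefficients. Suppose that $G_{k-1}$ has zeros $0>z_1>\dots>z_{k-1}$, strictly interlaced by those of $G_{k-2}$. Then $G_k(z_i)$ has sign $(-1)^i$. Also, $G_k(0)>0$ and $G_k$ has sign $(-1)^k$ near $-\infty$. So $G_k$ has $k$ simple negative zeros, strictly interlaced by the $z_i$. Induction gives the factorization.

Since $1-\nu=\sum_j p_j^2/\mu$, we have

$$u^2H=G\sum_ip_i\Big(1-\frac{1+(1-\nu)u}{1+p_iu}\Big)=\frac{uG}\mu\sum_{i,j}\frac{p_ip_j(p_i-p_j)}{1+p_iu}.$$

Pairing $(i,j)$ with $(j,i)$ gives (2.6). $\square$

For $\lambda>0$, let $\{Y_i,i\in\mathbb Z\}$ be the two-sided stationary chain conditioned on $Y_0=1$. By reversibility, its two halves are independent chains with transition matrix $P$. Let $V$ be an independent uniform variable on $(0,1)$, and put

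$$I_k=\lfloor kV\rfloor,\qquad J_k=\lfloor k\bar V\rfloor,\qquad W_k=\sum_{i=1}^{I_k}Y_i+\sum_{i=1}^{J_k}Y_{-i},\qquad F_k=\mathbb Ez^{W_k}.$$

Here $I_k$ is uniform on $\{0,\dots,k-1\}$ and $I_k+J_k=k-1$ almost surely. Consequently, $W_k+1$ has the size-biased law of $S_k$, and $\Phi_1^2=\sum_{k\ge1}kF_kw^{k-1}$. Since $I_k$ and $J_k$ are nondecreasing in $k$, the difference $W_n-W_{n-d}$ is a sum of $d$ of the $Y_i$. The Markov property gives

$$\mathbb E(W_n-W_{n-d})\ge pd,\qquad\mathbb E(W_n-W_{n-d}\mid W_{n-d})\le\beta d.\tag{2.7}$$

**Lemma 2.2.** *If $\lambda>0$, then*

$$uH=p\bar p\sum_{d=1}^{n-1}(n-d)\lambda^d\big\{2(F_n-F_{n-d})+(d-1)uF_{n-d}\big\}.\tag{2.8}$$

*Equivalently, for every function $f$,*

$$\sum_jh_jf(j)=p\bar p\sum_{d=1}^{n-1}(n-d)\lambda^d\,\mathbb E\Big\{2\sum_{W_{n-d}\le j<W_n}f(j)+(d-1)f(W_{n-d})\Big\}.\tag{2.9}$$

**Proof.** Write $[w^k]$ for the coefficient of $w^k$. Conditioning on $X_i$ and summing over $i$ gives

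$$G'=p[w^{n-1}]\Phi_1^2,\qquad nG=[w^{n-1}](pz\Phi_1^2+\bar p\Phi_0^2).$$

By (2.5), $\Phi_0=(1-u\xi)\Phi_1$, where $\xi=\lambda w/(1-\lambda w)$. Also $\nu=\bar p(1+\tau)$, where $n\tau=2\sum_{d=1}^{n-1}(n-d)\lambda^d$. Substitution in the definition of $H$ yields

$$uH=p\bar p\,[w^{n-1}]\,\Phi_1^2(\tau-2\xi+u\xi^2).$$

Now use $\xi=\sum_{d\ge1}\lambda^dw^d$ and $\xi^2=\sum_{d\ge1}(d-1)\lambda^dw^d$. $\square$

In particular, all nonzero $h_j$ have the sign of $\lambda$, so $\sum_j|h_j|=|\kappa|/2>0$.

**Lemma 2.3.** *We have*

$$|\kappa|\le10\rho\sigma^2\ell,\qquad\sum_j|h_j|\,|j+1-\mu|\le C|\kappa|L.\tag{2.10}$$

*If $\lambda>0$, then also $|\kappa|\ge c\rho\sigma^2\ell$.*

**Proof.** First let $\lambda=-t<0$. Then $t\le\alpha$, $t/s\le p\le\alpha$, $\beta\le\alpha(1-t)$ and $|1-2p|\le1-t$. Hence

$$2p+\lambda=\beta+p(1-t)\le2\alpha(1-t),\qquad-(p+\lambda+p\lambda)\le2t\alpha.$$

The expression in braces in (1.1) is therefore at most $5\alpha(1-t+2te_n)$, which gives $0<\kappa\le10\rho\sigma^2$. By (2.6), the sum in (2.10) is at most $\kappa(\sigma+1)/2$.

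Now let $\lambda>0$, and put $c_d=p\bar p(n-d)\lambda^d(2\beta d+d-1)$. Expanding $\ell^2$ and $\ell^3$ in powers of $\lambda$ and using (2.1), we obtain

$$\sum_{d=1}^{n-1}c_d\le3\rho\sigma^2\ell,\qquad\sum_{d=1}^{n-1}dc_d\le C\rho\sigma^2\ell^2.\tag{2.11}$$

By (2.7) and (2.9), $H(1)\le\sum c_d$, which proves the upper bound on $|\kappa|$.

For the lower bound, the case $n=2$ follows from $H(1)=2p\bar p\rho$. For $n\ge3$, (2.7) and (2.9) give

$$H(1)\ge p\bar p\lambda(2p\Lambda_n+\lambda\Lambda_{n-1}),\qquad\Lambda_n=\sum_{d=1}^{n-1}(n-d)d\lambda^{d-1}.$$

If $n\ge2$ and $d\le\lceil\ell/2\rceil$, then $n-d\ge n/3$ and $\lambda^{d-1}\ge1-(d-1)s\ge1/2$. Thus $\Lambda_n\ge n\ell^2/48$. Replacing $n$ by $n-1$ reduces $\ell$ by a factor of at most 2. Since $p+\lambda\ge\beta$, we conclude that $|\kappa|\ge c\rho\sigma^2\ell$.

Finally, (2.2) applied to $S_{n-d}$ gives $\mathbb E|W_{n-d}+1-\mu|\le3L+d$. By (2.7), (2.9) and (2.11), the sum in (2.10) is at most $\sum_d c_d(3L+2d)\le C|\kappa|L$. $\square$

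We turn to the smoothness of $H$. Put $U_k=[w^k]D^{-1}$ and $\eta=1\wedge(n\gamma)^{-1/2}$. The unimodality used in the next proof is close to the results of Dekking and Kong (2011); we give a direct argument.

**Lemma 2.4.** *Let $\lambda>0$. Then*

$$\|uU_k\|\le2\wedge(k\gamma)^{-1/2},\qquad\sum_{k=0}^{n-1}\|uU_k\|\le2n\eta.\tag{2.12}$$

*For integers $t\ge1$ and real $K$ with $2\le K\le\frac12\sqrt{k\gamma}$,*

$$\|(z^t-1)uU_k\|\le\frac C{\sqrt{k\gamma}}\Big(\frac1K+\frac{Kts}{\sqrt{k\gamma}}\Big).\tag{2.13}$$

**Proof.** Let $T_{i,j}$ be a $\mathrm{Bi}(i,\alpha)$ variable minus an independent $\mathrm{Bi}(j,\bar\beta)$ variable. The expansion

$$D^{-1}=\sum_{a\ge0}\frac{(\alpha w)^a}{(1-\bar\alpha w)^{a+1}}\,\frac{(\bar\beta zw)^a}{(1-\beta zw)^{a+1}}$$

shows that $U_k[j]=\mathbb P(T_{k-j,j}=0)$ for $0\le j\le k$. For $j<k$ and $T=T_{k-1-j,j}$, it follows that

$$\frac{U_k[j]-U_k[j+1]}{\mathbb P(T=0)}=\bar\beta-\alpha+\alpha\frac{\mathbb P(T=-1)}{\mathbb P(T=0)}-\bar\beta\,\frac{\mathbb P(T=1)}{\mathbb P(T=0)}.$$

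Adding an independent indicator to a log-concave variable increases it in the likelihood ratio order, and subtracting one decreases it. So $T$ decreases in this order as $j$ increases, and the right-hand side is nondecreasing in $j$. Hence the coefficients of $U_k$ are unimodal.

Since $\alpha\bar\alpha\ge\gamma$ and $\beta\bar\beta\ge\gamma$, we have $\operatorname{Var}T_{i,j}\ge(i+j)\gamma$. Now (2.3) gives the first part of (2.12). The second follows by summation, using $2\le\gamma^{-1/2}$ for the term $k=0$.

For (2.13), write $uU_k=R_1+R_2$, where $R_1$ keeps the coefficients with $|j-kp|\le K\sqrt{k\gamma}/s$. This window lies in $[2,k-2]$. The coefficients of $R_2$ involve only values $U_k[j]$ with $s|j-kp|\ge K\sqrt{k\gamma}/2$. As $\mathbb ET_{k-j,j}=s(kp-j)$, these values are at most $2/(K\sqrt{k\gamma})$. By unimodality, $\|R_2\|\le8/(K\sqrt{k\gamma})$.

The characteristic functions of $T_{1,0}$ and $T_{0,1}$ differ by at most $s|x|$ at the point $x$. Fourier inversion and (2.3) therefore give, for $a=1,2$ and $a\le j\le k$,

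$$|(u^aU_k)[j]|\le\frac1{2\pi}\int_{-\pi}^\pi(s|x|)^ae^{-(k-2)\gamma(1-\cos x)}\,dx\le Cs^a(k\gamma)^{-(a+1)/2}.$$

Use $a=2$ inside the window and $a=1$ at its two ends. This gives $\|uR_1\|\le CKs/(k\gamma)$. The left-hand side of (2.13) is at most $t\|uR_1\|+2\|R_2\|$, which completes the proof. $\square$

**Lemma 2.5.** *We have*

$$\|uH\|\le21\rho\sigma(\sigma\wedge\ell)\qquad\text{and}\qquad\|uH\|\le C|\kappa|/L.\tag{2.14}$$

*If $\lambda>0$, then for every polynomial $\Pi$,*

$$\|\Pi uH\|\le\rho\,np\bar p\ell\,\big\{8\|\Pi\|\eta^2+5\Sigma/n\big\},\qquad\Sigma:=\sum_{k=0}^{n-1}\|\Pi uU_k\|.\tag{2.15}$$

**Proof.** If $\lambda<0$, each product in (2.6) is the generating function of a sum of independent indicators with variance at least $\sigma^2-1/2$. So (2.3) gives $\|uH\|\le\kappa/(1\vee\sigma)$, and (2.14) follows from (2.10).

Let $\lambda>0$ and $B_i=[w^i]\Phi_1$. We have

$$\sum_{i\ge0}(B_{i+1}-B_i)w^i=\frac{u(\beta-\lambda w)}D=\frac u{1-\beta zw}\Big(\beta+\frac{\alpha\bar\beta w}D\Big).$$

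Hence

$$B_{i+1}-B_i=u\beta^{i+1}z^i+E_i,\qquad E_i=\alpha\bar\beta\sum_{k<i}(\beta z)^{i-1-k}uU_k.$$

Note that $\sum_{i<n}\|\Pi E_i\|\le\alpha\Sigma$ and $\|u\sum_{a\le i<b}\beta^{i+1}z^i\|\le2\beta^{a+1}$. For $k=n-d$ we also have

$$\mathbb P(I_k\le i<I_n)\le d/n,\qquad k\,\mathbb E\beta^{I_k+1}\le\beta\min(n,1/\bar\beta)\le\beta n\eta^2.$$

Since $F_k=\mathbb E(B_{I_k}B_{J_k})$ and $\|B_i\|=1$, the symmetry between $I$ and $J$ gives

$$k\|\Pi(F_n-F_k)\|\le2k\,\mathbb E\|\Pi(B_{I_n}-B_{I_k})\|\le4\|\Pi\|\beta n\eta^2+2d\alpha\Sigma.$$

Now $\sum_{d=1}^{n-1}\lambda^d\le\lambda\ell$ and $\alpha\sum_{d=1}^{n-1}d\lambda^d\le p\lambda\ell$. So the terms $2(F_n-F_{n-d})$ in (2.8) contribute at most $p\bar p\lambda\ell(8\|\Pi\|\beta n\eta^2+4p\Sigma)$ to $\|\Pi uH\|$.

The remaining terms of (2.8) add up to

$$p\bar pu\,[w^{n-1}](\xi\Phi_1)^2=p\bar p\lambda^2\sum_{i+k=n-3}U_i\,uU_k.$$

Since $\|U_i\|=U_i(1)\le\ell$, they contribute at most $p\bar p\lambda^2\ell\Sigma$. As $4p+\lambda\le5\beta$, this proves (2.15).

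Taking $\Pi=1$ and using (2.12), we get $\|uH\|\le18\rho\,np\bar p\ell\eta$. By (2.1), $np\bar p/\ell\le\frac14+n\gamma\le\frac54\eta^{-2}$, so that

$$np\bar p\ell\eta\le\sqrt{5/4}\;\sigma(\sigma\wedge\ell).\tag{2.16}$$

This gives the first bound in (2.14). The second follows from Lemma 2.3, because $\sigma(\sigma\wedge\ell)=\sigma^2\ell/L$. $\square$

The last lemma of this section is needed only for Theorem 1.3. Let $\varphi$ be the standard normal density.

**Lemma 2.6.** *If $\sigma/\ell\to\infty$, then $\hat S=(S-\mu)/\sigma$ converges in distribution to $Z$, and*

$$k^*(x):=\frac{\sigma^2}{H(1)}(uH)\big[\lfloor\mu+\sigma x\rfloor\big]\longrightarrow x\varphi(x)\quad\text{in }L^1(\mathbb R).$$

**Proof.** Apply (2.4) to $g(j)=\sigma^{-1}\psi((j-\mu)/\sigma)$, where $\psi$ is smooth with compact support. By (2.2) and (2.10), $\mathbb E\{\psi'(\hat S)-\hat S\psi(\hat S)\}\to0$. Tightness and Stein's characterization of the normal law prove the first assertion.

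We next show that the law with density $h^*(x)=\sigma h_{\lfloor\mu+\sigma x\rfloor}/H(1)$ converges weakly to $\mathcal LZ$. For $\lambda<0$, this follows from (2.6), since each term there is obtained by deleting two indicators from $S$.

For $\lambda>0$, take $f(j)=\chi((j-\mu)/\sigma)$ in (2.9), where $\chi$ is bounded and Lipschitz with $\mathbb E\chi(Z)=0$. Choose integers $t$ with $\ell/t\to0$ and $t/\sigma\to0$. By (2.11) and Lemma 2.3, the terms with $d>t$ contribute $o(|\kappa|)$. In the other terms we may replace every value of $f$ by $f(W_{n-2t})$, at a total cost of $O(|\kappa|t/\sigma)$. Moreover, $\mathbb Ef(W_{n-2t})\to0$, by (2.2) and $|W_n-W_{n-2t}|\le2t$.

Given $V$ and the variables forming $W_{n-2t}$, each summand of $W_n-W_{n-d}$, $d\le t$, has conditional mean within $\lambda^{1+\lfloor t(V\wedge\bar V)\rfloor}$ of $p$. This quantity has expectation at most $2\lambda\ell/t$. Therefore, uniformly in $d\le t$,

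$$\mathbb E\{(W_n-W_{n-d})f(W_{n-2t})\}=pd\,\mathbb Ef(W_{n-2t})+O(d\lambda\ell/t)=o(\beta d).$$

By (2.11), $\sum_j h_jf(j)=o(|\kappa|)$, which proves the weak convergence.

Now fix $0<\omega\le1/16$. We claim that, eventually,

$$\|(z^t-1)uH\|\le C\omega^{1/4}|\kappa|/\sigma\qquad\text{for all }1\le t\le2\omega\sigma.\tag{2.17}$$

If $\lambda<0$, split each product in (2.6) into two factors, each with variance at least $(\sigma^2-1)/2$. Then (2.3) gives $\|u^2H\|\le C|\kappa|/\sigma^2$, which implies (2.17).

If $\lambda>0$, then $n\gamma\to\infty$ and $\sigma s\le\sqrt{2n\gamma}$, by (2.1). Take $\Pi=z^t-1$ in (2.15). Using (2.12) for $k<\omega n$, and (2.13) with $K=\omega^{-1/4}$ for $k\ge\omega n$, we get $\Sigma\le C\omega^{1/4}n\eta$. Since $\eta\to0$, the claim follows from (2.16) and Lemma 2.3.

Let $\zeta$ be a smooth probability density supported in $[-\omega,\omega]$. By (2.17), $\|k^*-k^**\zeta\|_1\le C\omega^{1/4}$ eventually. Since $k^*(x)=\sigma\{h^*(x-1/\sigma)-h^*(x)\}$, the weak convergence gives $k^**\zeta\to-\varphi*\zeta'=-\varphi'*\zeta$ in $L^1$. Letting $\omega\to0$ completes the proof. $\square$

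## 3. Proofs of the main results

Let $Q\in\mathcal K$ have mean $\mu'$ and variance $v'$. Put $\nu'=1-\theta'$, $1$ or $1/q'$ according as $Q$ is $\mathrm{Bi}(m',\theta')$, Poisson or $\mathrm{NB}(r',q')$, so that $v'=\nu'\mu'$. We abbreviate $d_{\rm TV}(\mathcal LS,Q)$ to $d_Q$. The Stein operators of Ehm (1991) and Brown and Phillips (1999) can be written in the common form

$$\mathcal A_Qg(j)=(\mu'-j)g(j+1)+\nu'j\Delta g(j).$$

For bounded $g$, the function $\mathcal A_Qg$ has mean zero under $Q$. By (2.4),

$$\mathbb E\mathcal A_Qg(S)=(\mu'-\mu)\mathbb Eg(S+1)+\mu(\nu'-\nu)\mathbb E\Delta g(S^{\rm s})+\sum_jh_j\Delta^2g(j+1).\tag{3.1}$$

In the next lemma, the idea of using an inequality beyond the support of a binomial law comes from Xia and Zhang (2009), Lemma 3.1.

**Lemma 3.1.** *Suppose that $v'>0$. For each $A\subset\mathbb Z_+$, there is a function $g$ such that*

$$\mathcal A_Qg(j)\ge\mathbf 1_A(j)-Q(A)-8(1-j/\mu')^2\,\mathbf 1_{\{\nu'>3\}},\qquad j\ge0,\tag{3.2}$$

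*and*

$$\|\Delta g\|_\infty\le\begin{cases}2\wedge(1/v'),&\nu'<1,\\1\wedge(3/v'),&1\le\nu'\le3,\\2/v',&\nu'>3.\end{cases}$$

*Moreover, $\mathcal A_Qg(j)=\mathbf 1_A(j)-Q(A)$ for all $j\ge\mu'/2$ in the support of $Q$.*

**Proof.** On the support of $Q$, the equation $\mathcal A_Qg=\mathbf 1_A-Q(A)$ is solved by

$$g(j)=\frac{\sum_{i<j}Q\{i\}(\mathbf 1_A(i)-Q(A))}{\sum_{i<j}Q\{i\}(\mu'-i)}\quad(j\ge1),\qquad g(0)=g(1).\tag{3.3}$$

Let $Q=\mathrm{Bi}(m',\theta')$. The estimate of Ehm (1991) (see also Barbour, Holst and Janson (1992), Lemma 9.2.1) is

$$|\Delta g(j)|\le\frac{1-\theta'^{\,m'+1}-(1-\theta')^{m'+1}}{(m'+1)\theta'(1-\theta')}\le1\wedge\frac1{v'},\qquad j<m'.$$

Put $x=m'-\mu'$, and set $g(j)=-(1-Q(A))/(x+1)$ for $j>m'$. This does not affect the equation at $m'$, and it gives $\mathcal A_Qg(j)\ge1-Q(A)$ for $j>m'$. We have $g(m')=-(\mathbf 1_A(m')-Q(A))/x$ and $1-Q\{m'\}\le1\wedge x$. Whether or not $m'\in A$, it follows that

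$$|\Delta g(m')|\le\frac{x+(1\wedge x)}{x(x+1)}\le2\wedge\frac1{v'}.$$

Let $\nu'\ge1$. Brown and Xia (2001), Theorem 2.10, show that

$$|\Delta g(j)|\le\min\Big\{\frac1{\mu'+(\nu'-1)j},\frac1{\nu'j}\Big\},\qquad j\ge1.$$

This settles the case $\nu'\le3$. If $\nu'>3$, replace $g(j)$ by $g(j\vee j_0)$, where $j_0=\lceil\mu'/2\rceil$. Then $\|\Delta g\|_\infty\le2/v'$, and the equation still holds for $j\ge j_0$. For $j<j_0$, we have $\mathcal A_Qg(j)=(\mu'-j)g(j_0)$, and $|g(j_0)|\le2/\mu'$ by (3.3). The error in the equation is then at most $1+2(1-j/\mu')\le8(1-j/\mu')^2$. $\square$

**Proof of Theorem 1.1.** If $v=0$, then $Q_*$ is the point mass at the integer $\mu$, and $d_{Q_*}\le\sigma^2=\delta$. Otherwise, (2.4), (3.1) and Lemma 3.1 give

$$d_{Q_*}\le\|\Delta g\|_\infty(\|uH\|+\delta)+32(\ell/\sigma)^2\,\mathbf 1_{\{\nu>3\}},\tag{3.4}$$

where $g$ corresponds to a set attaining the distance. For $\nu\le3$, the theorem now follows from (2.14).

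If $\nu>3$, then $\ell>2$ by (2.1), so $\lambda>1/2$ and $\rho>1/4$. Thus (1.2) is trivial unless $\ell/\sigma<4/63$. In that case, (3.4) is at most $42\rho\ell/\sigma+9\rho\ell/\sigma$. $\square$

For the lower bounds we follow Barbour and Hall (1984) in inserting test functions into the Stein identity. Using three of them separates the three terms of (3.1).

**Lemma 3.2.** *For every $Q\in\mathcal K$,*

$$d_Q\ge c\min\Big\{1,\ \frac\mu L,\ \frac{|\mu'-\mu|}L+\frac{\mu|\nu'-\nu|}{L^2}+\frac{|\kappa|}{L^3}\Big\}.$$

**Proof.** For $i=0,1,2$, fix a smooth function $\psi_i$ with compact support which equals $x^i/i!$ near 0. Let $M=KL$ with $K\ge1$, and put $g_i(j)=\psi_i((j-\mu)/M)$. Then

$$|M^k\Delta^kg_i(j)-\mathbf 1_{\{i=k\}}|\le C(|j-\mu|+2)/M,\qquad k=0,1,2.$$

Set

$$x_0=\frac{\mu'-\mu}M,\qquad x_1=\frac{\mu(\nu'-\nu)}{M^2},\qquad x_2=-\frac\kappa{2M^3},\qquad x_*=\max_i|x_i|.$$

By (3.1), (2.2) and (2.10),

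$$|M^{-1}\mathbb E\mathcal A_Qg_i(S)-x_i|\le Cx_*/K.$$

Fix the absolute constant $K$ so that the right-hand side is at most $x_*/2$. Then $|\mathbb E\mathcal A_Qg_i(S)|\ge Mx_*/2$ for some $i$.

On the other hand, $|\mathbb E\mathcal A_Qg_i(S)|\le2d_Q\|\mathcal A_Qg_i\|_\infty$. Since $\psi_i$ has compact support and $\nu(\mu+M)\le3M^2$,

$$\frac{\|\mathcal A_Qg_i\|_\infty}M\le C\Big(1+|x_0|+\frac{\nu'(\mu+M)}{M^2}\Big)\le C\{1+x_*(1+M/\mu)\}.$$

Thus $x_*\le Cd_Q\{1+x_*(1+M/\mu)\}$. So either $d_Q\ge cx_*$ or $d_Q\ge c\mu/(\mu+M)$. $\square$

**Proof of Theorem 1.2.** We begin with lower bounds valid for all parameters. When $\sigma^2<\mu$, the inequality $\mathbb ES(S-1)\ge0$ gives $\tilde m\ge1$, so $\tilde\theta\le1\wedge\mu$. Hence $\delta,\varepsilon\le1\wedge\mu$ in all cases. By (2.1) and (2.10), $|\kappa|/L^3\le10\sigma^2/L^2\le C(1\wedge\mu/L)$. Lemma 3.2 therefore gives

$$d_{Q_*}\ge c\,(|\kappa|/L^3+\delta/L^2).\tag{3.5}$$

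It also gives the lower bound in (1.4), once we show that

$$|\mu'-\mu|+\mu|\nu'-\nu|\ge\varepsilon/2\qquad\text{for all }Q\in\mathcal K.\tag{3.6}$$

We may assume that $\sigma^2<\mu$. If $1-\nu'\le\tilde\theta/2$, then $\mu|\nu'-\nu|\ge\mu\tilde\theta/2\ge\tilde\theta^2/2$. Otherwise, $Q=\mathrm{Bi}(m',\theta')$ with $\theta'>\tilde\theta/2$, and (3.6) follows from the identity

$$\tilde\theta\theta'(m'-\tilde m)=\tilde\theta(\mu'-\mu)+\mu(\nu'-\nu).$$

*The case $\ell\le\sigma\vee2$.* Here $L\asymp1\vee\sigma$. If $v=0$, then $d_{Q_*}\le\delta=\sigma^2\le1$, so $d_{Q_*}\le4\delta/L^2$. Suppose that $v>0$. If $\nu>3$, then $2<\ell\le\sigma$ and $\rho>1/4$, so the last term of (3.4) is at most $C|\kappa|/L^3$, by Lemma 2.3. Since $|v-\sigma^2|\le1$, we have $\|\Delta g\|_\infty\le C/L^2$ for every $\nu$. Now (2.14), (3.4) and (3.5) prove the first line of (1.5).

This also proves the upper bound in (1.4) when $\sigma^2\ge\mu$. When $\sigma^2<\mu$, let $m$ be an integer nearest to $\tilde m$. If $m\ge\mu$, the corresponding fitted law has $\delta=\varepsilon\tilde m/m\le2\varepsilon$, and the bound follows. If $m<\mu$, then

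$$m<\mu<\tilde m=\mu+\sigma^2/\tilde\theta\le m+1/2.$$

Hence $L\le2$ and $\tilde\theta\ge2/3$, and the distance from $\mathcal LS$ to $\mathrm{Bi}(m,1)$ is

$$\mathbb P(S\ne m)\le\sigma^2+(\mu-m)^2\le\tilde m-m\le9\varepsilon/L^2.$$

*The case $\ell>\sigma\vee2$.* Now $L=\ell$ and $\lambda>1/2$, so $|\kappa|/L^3\asymp\sigma^2/\ell^2$ by Lemma 2.3. Let $k_0=0$ if $p\le1/2$, and let $k_0=n$ otherwise. At any given step, a jump in a given direction has probability $\gamma$. So, by (2.1),

$$\mathbb P(S\ne k_0)\le(p\wedge\bar p)+n\gamma\le3np\bar p/\ell\le3\sigma^2/\ell^2.$$

Since point masses belong to $\mathcal K$, this completes the proof of (1.4). Together with (3.5), it also shows that

$$1-Q_*\{k_0\}\le d_{Q_*}+\mathbb P(S\ne k_0)\le Cd_{Q_*}.\tag{3.7}$$

Suppose that $\sigma^2\ge\mu$. Then $Q_*$ is a mixture of Poisson laws, so $Q_*\{n\}\le e^{-1}$. For either value of $k_0$, (3.7) gives $d_{Q_*}\ge c(1-Q_*\{0\})$. Conversely, $d_{Q_*}\le\max\{\mathbb P(S>0),1-Q_*\{0\}\}$, while

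$$\mathbb P(S>0)\le p+n\gamma\le\frac{2\mu}\ell,\qquad-\log Q_*\{0\}\ge\frac\mu\nu\ge\frac\mu{2\ell}.$$

Hence $\mathbb P(S>0)\le C(1-Q_*\{0\})$, which proves the second line of (1.5).

Suppose that $\sigma^2<\mu$. Fourier inversion and (2.3) give $Q_*\{k_0\}\le(1+e^{-v})/2$, so $d_{Q_*}\ge c(1\wedge v)$ by (3.7). For the converse, $1>\nu\ge\bar p\ell$ implies $p>1/2$ and $m\ge n$. If $m=n$, both laws put mass at least $1-n\bar p$ at $n$, so $d_{Q_*}\le n\bar p\le2v$. If $m>n$, then $v\ge\mu/(n+1)\ge1/4$. In both cases $d_{Q_*}\le4(1\wedge v)$. $\square$

**Proof of Theorem 1.3.** Put $y=\max_i|y_i|$. Since $\sigma/\mu\to0$, we have $1-\nu'/\nu=y_2+o(y)$. Take $A\subset\mathbb Z_+$, and let $g$ be as in Lemma 3.1. All estimates below are uniform in $A$.

Let $\psi$ be the piecewise linear function with $\psi((j-\mu)/\sigma)=\sigma g(j+1)$ for $j\ge0$, continued as a constant to the left. Let $f(x)=\mathbf 1_A(\lfloor\mu+\sigma x\rfloor)-Q(A)$. Lemma 3.1 gives $|\psi'|\le C$ eventually.

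For $x$ in a fixed compact set, the Stein equation eventually holds at $j=\lfloor\mu+\sigma x\rfloor$. (For binomial $Q$, note that $m'-\mu'\ge v'$.) It reads

$$\frac{\mu'-j}\sigma\,\psi\Big(\frac{j-\mu}\sigma\Big)+\frac{\nu'j}{\sigma^2}\,\psi'(x)=f(x).$$

Taking $x$ near 1 shows that $\psi$ is bounded there, so $|\psi(x)|\le C(1+|x|)$. It follows that $\psi'(x)-x\psi(x)-f(x)$ tends to 0 locally uniformly and is bounded by $C(1+x^2)$. Let $\mathrm{He}_k$ be the monic Hermite polynomials. Gaussian integration by parts gives

$$\mathbb E(f\,\mathrm{He}_k)(Z)=-k\,\mathbb E(\psi\,\mathrm{He}_{k-1})(Z)+o(1),\qquad k=1,2,3.\tag{3.8}$$

We now evaluate the terms of (3.1). Since $\mathbb E\hat S^2=1$, Lemma 2.6 shows that $\hat S^2$ is uniformly integrable. That lemma and (2.4) give

$$\begin{aligned}\sigma\,\mathbb Eg(S+1)&=\mathbb E\psi(Z)+o(1),\\ \sum_jh_j\Delta^2g(j+1)&=-\frac{y_3}2\int k^*\psi'=-\frac{y_3}2\big\{\mathbb E(Z^2-1)\psi(Z)+o(1)\big\},\\ \sigma^2\,\mathbb E\Delta g(S^{\rm s})&=\mathbb E\hat S\psi(\hat S)+O(|y_3|)=\mathbb EZ\psi(Z)+o(1).\end{aligned}$$

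Put $R=\sum_{k=1}^3y_k\mathrm{He}_k/k!$. By (3.1) and (3.8),

$$\mathbb E\mathcal A_Qg(S)=\mathbb E(fR)(Z)+o(y).$$

If $\nu'>3$, then eventually $\nu>2$, so $\lambda>1/3$ and $|y_3|\ge c\ell/\sigma$. The last term of (3.2) therefore contributes $O(\ell^2/\sigma^2)=o(y)$ whenever it is present. Hence

$$\mathbb P(S\in A)-Q(A)\le\mathbb E(fR)(Z)+o(y).$$

Applying this to the complement of $A$ gives the reverse inequality. Since $\mathbb ER(Z)=0$ and the mesh $1/\sigma$ tends to 0, the supremum over $A$ is $\frac12\mathbb E|R(Z)|+o(y)$. As $\mathbb E|R(Z)|\asymp y$, this proves (1.6).

The first relation in (1.7) follows from $\mathbb E|Z^3-3Z|=2(1+4e^{-3/2})/\sqrt{2\pi}$.

For the second, the infimum tends to 0 by (1.4) and (2.10). By Lemma 3.2, every nearly optimal $Q$ then has $y_1,y_2\to0$, so (1.6) applies to it. By symmetry and convexity, dropping the even part of $R$ does not increase $\mathbb E|R(Z)|$. If $\mathcal E$ is exponential with mean 2, then

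$$\mathbb E|Z^3-aZ|=\sqrt{2/\pi}\;\mathbb E|\mathcal E-a|\ge2\sqrt{2/\pi}\,\log2,$$

with equality at the median $a=2\log2$. This gives the required lower bound.

To attain it, start from $Q_*$, with $m$ nearest to $\tilde m$ in the binomial case. Keeping $m$ or $q$ fixed, change the mean to

$$\mu'=\mu-\frac{(3-2\log2)\kappa}{6\sigma^2}.$$

This is eventually possible because $|\mu'-\mu|=o(\sigma)$. The variance changes by $O(\ell|\kappa|/\sigma^2)$. Hence $y_2=o(|y_3|)$ and $y_1=(3-2\log2)y_3/6$, which corresponds to $a=2\log2$. An application of (1.6) completes the proof. $\square$
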